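\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[A short proof of bulk universality]
{A short proof of bulk universality for Hermitian Wigner matrices
with a Gaussian component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Add to an $N\times N$ hermitian Wigner matrix a fixed multiple of an
independent GUE matrix. Johansson proved that the bulk correlation
functions and the spacing distribution of the sum have the same limits
as for GUE. We give a short proof, valid in the whole bulk whenever the
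squared entries are uniformly integrable. The idea is to use only a
small part of the Gaussian component. The error term in the correlation
kernel can then be estimated on straight lines, by convexity on the
horizontal ones and by the inequality between arithmetic and geometric
means on the vertical one.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a random $N\times N$ hermitian matrix whose eigenvalues,
listed in random order, have a density $\rho_N$ on $\R^N$. The fine
structure of its spectrum is recorded by the \emph{correlation functions}
\begin{equation}\label{corr}
R_m^{(N)}(x_1,\dots,x_m)=\frac{N!}{(N-m)!}\int_{\R^{N-m}}
\rho_N(x)\,dx_{m+1}\cdots dx_N .
\end{equation}
Suppose that the density of states has a limit $\rho$, and let
$\rho(u)>0$. For the Gaussian Unitary Ensemble (GUE), the correlation
functions near $u$, measured in units of the mean spacing $1/(N\rho(u))$,
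converge to
\begin{equation}\label{sine}
D_m(\tau_1,\dots,\tau_m)=
\det\left(\frac{\sin\pi(\tau_k-\tau_l)}{\pi(\tau_k-\tau_l)}\right)_{k,l=1}^m,
\end{equation}
see \cite{Me}. The same limit appears in many unitarily invariant
ensembles, \cite{PS}, \cite{DKMVZ}, \cite{BI}. To describe the gaps
between neighbouring eigenvalues $x_1<\dots<x_N$, take $t_N\to\infty$
with $t_N/N\to0$ and put, for $s\ge0$,
\begin{equation}\label{SN}
S_N(s)=\frac1{2t_N}\#\Bigl\{j<N\,;\ x_{j+1}-x_j\le\frac{s}{N\rho(u)},\
|x_j-u|\le\frac{t_N}{N\rho(u)}\Bigr\}.
\end{equation}
For GUE, the mean of $S_N(s)$ tends to the distribution function of the
\emph{Gaudin distribution}, \cite{KS}, \cite{DKMVZ}. Its density is
$p=F''$, where
\begin{equation}\label{fred}
F(s)=1+\sum_{m=1}^\infty\frac{(-1)^m}{m!}\int_{[0,s]^m}D_m(\tau)\,d^m\tau
\end{equation}
is the Fredholm determinant of the sine kernel on $L^2(0,s)$.

We are concerned with the following non-invariant ensembles. Let
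$W=(w_{jk})$ be an $N\times N$ hermitian matrix whose entries $w_{jk}$,
$j\le k$, are independent, with laws that may depend on $j$, $k$ and $N$.
We assume throughout that
\begin{equation}\label{hyp}
\E w_{jk}=0,\qquad \E|w_{jk}|^2=\frac14,\qquad
\lim_{A\to\infty}\sup_{j,k,N}\E\bigl[|w_{jk}|^2;\,|w_{jk}|>A\bigr]=0 .
\end{equation}
The last condition holds if the $p$-th moments are uniformly bounded for
some $p>2$. Let $V$ be an independent GUE matrix, with density
proportional to $\exp(-\frac12\Tr V^2)$. Fix $a>0$ and set
\begin{equation}\label{model}
M=\frac{W+aV}{\sqrt N},\qquad
\rho(u)=\frac{2\sqrt{(1+4a^2-u^2)_+}}{\pi(1+4a^2)} .
\end{equation}
Here $\rho$ is the limiting density of states of $M$.

Johansson, \cite{Jo1}, proved that the $m$-point function of $M$
converges to (\ref{sine}) if $|u|\le\sqrt{1/2+2a^2}$ and the entries
have $p>2(m+2)$ bounded moments. He obtained the Gaudin distribution
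when $p>6$. The restriction on $u$ was removed in \cite{BP}. More general
matrices $W$ are treated in \cite{Sh} and \cite{CNV}, by saddle point
analysis on contours adapted to their spectrum. In \cite{Jo2} the
rescaled point process is shown to converge in distribution under a
second moment condition. The Gaussian component was dispensed with in
\cite{EPRSY} and \cite{TV}, by arguments that need the semicircle law
on short scales; recent approaches to that problem are \cite{BoH} and
\cite{Hi}.

Like \cite{Jo1}, we start from the fact that a fixed matrix plus a GUE
matrix has determinantal correlations, which goes back to Br\'ezin and
Hikami, \cite{BH1}, \cite{BH2}. It is proved in sect.~2 in the following
form.

\begin{proposition}\label{kernel}
Let $h>0$ and let $H$ be a fixed hermitian matrix with distinct
eigenvalues $y_1,\dots,y_N$. Put $P(z)=\prod_j(z-y_j)$ and let
$\ell_j(w)=P(w)/(P'(y_j)(w-y_j))$ be the Lagrange polynomials. The
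correlation functions of $H+\sqrt h\,V$ are
$R_m(x;y)=\det(K(x_k,x_l))_{k,l=1}^m$, where
\begin{equation}\label{K}
K(x,x')=\frac1{2\pi ih}\int_\Gamma e^{(w-x')^2/2h}
\sum_{j=1}^N e^{-(y_j-x)^2/2h}\ell_j(w)\,dw
\end{equation}
and $\Gamma$ is any vertical line, oriented upwards.
\end{proposition}

Our purpose is to give a simple proof of the next two theorems, which
contain Theorems 1.2 and 1.3 of \cite{Jo1}.

\begin{theorem}\label{thmcorr}
Assume (\ref{hyp}), let $|u|<\sqrt{1+4a^2}$ and let $u_N\to u$. For
every $m\ge1$ and $L>0$, the correlation functions of (\ref{model})
satisfy
\begin{equation}\label{L1}
\lim_{N\to\infty}\int_{[-L,L]^m}\left|\frac1{(N\rho(u))^m}
R_m^{(N)}\Bigl(\Bigl(u_N+\frac{\tau_k}{N\rho(u)}\Bigr)_{k=1}^m\Bigr)
-D_m(\tau)\right|d^m\tau=0 .
\end{equation}
In particular, if $f\in L^\infty(\R^m)$ has compact support, then
\begin{equation}\label{weak}
\lim_{N\to\infty}\E\sum
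f\bigl(N\rho(u)(x_{j_1}-u),\dots,N\rho(u)(x_{j_m}-u)\bigr)
=\int_{\R^m}f(\tau)D_m(\tau)\,d^m\tau,
\end{equation}
the sum being over all $m$-tuples of distinct indices.
\end{theorem}

\begin{theorem}\label{thmspac}
Assume (\ref{hyp}) and let $|u|<\sqrt{1+4a^2}$. For every $s\ge0$,
\[
\lim_{N\to\infty}\E S_N(s)=\int_0^sp(r)\,dr .
\]
\end{theorem}

The simplification comes from moving most of $aV$ into the Wigner
matrix. We keep a Gaussian component of small variance $\kappa$,
independent of $N$. The phase function in the kernel is then a small
perturbation of $z^2/2\kappa$, and its real part is convex on the entire
horizontal line through its critical point. This line stays at a fixed
distance from the spectrum, so the ordinary semicircle law controls
everything on it. The asymptotic analysis reduces to the two
inequalities (\ref{hor}) and (\ref{ver}), and there is no expansion at
the critical point.

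The closest earlier arguments are those of \cite{Jo2} and \cite{EPRSY}.
The proof in \cite{Jo2}, the shortest that we know, integrates over a
hyperbola found through an algebraic identity. It also needs quantitative
bounds on the fluctuations of the critical point and an inequality for
Fredholm determinants. None of this is required here. In \cite{EPRSY},
where $a\to0$ as a power of $N$, the contours are straight and the
critical point is found by a contraction, as below, but the analysis
rests on the local semicircle law and Laplace asymptotics. Our
observation is that straight contours are available for every fixed $a$,
with no local law. Several other ingredients are borrowed. Lagrange
polynomials occur in \cite{Jo1}, and are used to biorthogonalize in
\cite{CNV}. The sine kernel is split off as a residue in \cite{Jo2},
\cite{CNV} and \cite{GR}, and a bound on the vertical line, different in
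form from ours, is in \cite{Jo2}. The concentration argument in
Lemma~\ref{prob} is that of \cite{GL} and \cite{BCC}, and the
inclusion--exclusion for spacings follows \cite{KS} and \cite{DKMVZ}.

Apart from textbook facts, we quote only the
Harish-Chandra/Itzykson--Zuber formula, the semicircle law and
McDiarmid's inequality. Sect.~2 contains the exact formulas and sect.~3
the estimates; they are combined in sect.~4.

\section{The correlation functions}

Let $\Delta(x)=\prod_{k<l}(x_k-x_l)$ and let $dU$ be Haar measure on
$U(N)$. In the coordinates $X=U\diag(x)U^*$, Lebesgue measure on the
hermitian matrices is a constant multiple of $\Delta(x)^2\,d^Nx\,dU$,
\cite{Me}. The Harish-Chandra/Itzykson--Zuber formula, \cite{Ha},
\cite{IZ}, states that
\[
\int_{U(N)}e^{\Tr(U\diag(x)U^*H)/h}\,dU
=c_{N,h}\frac{\det(e^{x_ky_j/h})_{j,k=1}^N}{\Delta(x)\Delta(y)} .
\]

\begin{proof}[Proof of Proposition \ref{kernel}]
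The matrix $X=H+\sqrt h\,V$ has density proportional to
$\exp(-\Tr(X-H)^2/2h)$. By the two formulas above, its eigenvalue density
is proportional to $\Delta(x)\det(\phi_j(x_k))$, where
$\phi_j(x)=(2\pi h)^{-1/2}e^{-(x-y_j)^2/2h}$.

Let $g,g'$ be independent standard normal variables, and define
polynomials of degree less than $N$ by
\[
\psi_j(x)=\E\,\ell_j(x+i\sqrt h\,g)
=\frac1{i\sqrt{2\pi h}}\int_\Gamma e^{(w-x)^2/2h}\ell_j(w)\,dw .
\]
The second equality is immediate for $\Gamma=x+i\R$, and Cauchy's theorem
allows any vertical line. Rotation invariance gives $\E(g'+ig)^n=0$ for
$n\ge1$, so
\begin{equation}\label{bi}
\int_\R\phi_k(x)\psi_j(x)\,dx
=\E\,\ell_j\bigl(y_k+\sqrt h\,(g'+ig)\bigr)=\ell_j(y_k)=\delta_{jk}.
\end{equation}
In particular the $\psi_j$ are linearly independent, and
$\det(\psi_j(x_k))$ is a non-zero multiple of $\Delta(x)$. The eigenvalue
density is therefore $c\det(\phi_j(x_k))\det(\psi_j(x_k))$ for some
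constant $c$.

Expand both determinants and integrate over $x_{m+1},\dots,x_N$. By
(\ref{bi}), only pairs of permutations that agree on $m+1,\dots,N$
contribute. They give
\[
c\,(N-m)!\sum_{|J|=m}\det(\phi_j(x_k))_{j\in J,\,k\le m}
\det(\psi_j(x_k))_{j\in J,\,k\le m}.
\]
The case $m=0$ shows that $c=1/N!$. By the Cauchy--Binet formula, the sum
over $J$ equals $\det(K(x_k,x_l))_{k,l=1}^m$ with
$K(x,x')=\sum_j\phi_j(x)\psi_j(x')$, which is (\ref{K}).
\end{proof}

The sum in (\ref{K}) is the polynomial that interpolates a Gaussian at
the points $y_j$. We now replace it by the Gaussian itself plus Hermite's
remainder term. Given $u\in\R$ and $\zeta=\alpha+i\eta$ with $\eta>0$,
set $\Phi(z)=P(z)e^{(z-u)^2/2h}$ and
\begin{equation}\label{calK}
\mathcal K(s,s')=h\,\frac{e^{(\alpha-x)^2/2h}}{e^{(\alpha-x')^2/2h}}\,K(x,x'),
\qquad x=u+hs,\quad x'=u+hs'.
\end{equation}
The exponential factors amount to conjugation by a diagonal matrix, and
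so leave the determinants unchanged.

\begin{proposition}\label{split}
Let $\Gamma=\alpha+i\R$, and let $\gamma$ be the positively oriented
boundary of the strip $|\im z|<\eta$. Then
\begin{equation}\label{exact}
\mathcal K(s,s')=\frac{\sin\eta(s-s')}{\pi(s-s')}
+\frac1{(2\pi i)^2}\int_\Gamma dw\int_\gamma dz\,
\frac{\Phi(w)}{\Phi(z)}\,\frac{e^{s(z-\alpha)-s'(w-\alpha)}}{w-z}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\chi(z)=e^{-(z-u)^2/2h+s(z-\alpha)}=e^{s(z-\alpha)}P(z)/\Phi(z)$.
The identity
\[
(z-x)^2-(\alpha-x)^2=(z-u)^2-(\alpha-u)^2-2hs(z-\alpha)
\]
and its counterpart for $x'$ turn (\ref{K}) into
\begin{equation}\label{K2}
\mathcal K(s,s')=\frac1{2\pi i}\int_\Gamma e^{(w-u)^2/2h-s'(w-\alpha)}
\sum_{j=1}^N\chi(y_j)\ell_j(w)\,dw .
\end{equation}
Fix $w\in\Gamma$ with $\im w\ne0,\pm\eta$. The function
$z\mapsto\chi(z)P(w)/(P(z)(w-z))$ has Gaussian decay in the strip. Its
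residue is $\chi(y_j)\ell_j(w)$ at $y_j$ and $-\chi(w)$ at $w$. Hence
\[
\sum_{j=1}^N\chi(y_j)\ell_j(w)=\chi(w)\,1_{\{|\im w|<\eta\}}
+\frac1{2\pi i}\int_\gamma\frac{P(w)}{\Phi(z)}\,
\frac{e^{s(z-\alpha)}}{w-z}\,dz .
\]
Insert this into (\ref{K2}). The first term contributes
$\frac1{2\pi}\int_{-\eta}^\eta e^{i(s-s')v}dv$, which is the sine term in
(\ref{exact}), and the second contributes the double integral.
\end{proof}

\section{Asymptotics}

Fix $u$ with $\rho(u)>0$ and put
\[
\kappa=\min\Bigl(\frac{a^2}2,\frac{\rho(u)}{50}\Bigr),\qquad
h=\frac\kappa N,\qquad \sigma^2=\frac14+a^2-\kappa\ge\frac14 .
\]
Let $V'$ be another GUE matrix, independent of $W$ and $V$. Since
$aV$ has the law of $\sqrt{a^2-\kappa}\,V'+\sqrt\kappa\,V$, we may assume
that
\begin{equation}\label{decomp}
M=H+\sqrt h\,V,\qquad H=\frac{W+\sqrt{a^2-\kappa}\,V'}{\sqrt N}.
\end{equation}
The matrix $H$ has a density, so its eigenvalues $y_1,\dots,y_N$ are
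almost surely distinct. Let $\mu_N=\frac1N\sum_j\delta_{y_j}$, let $\mu$
be the semicircle law on $[-2\sigma,2\sigma]$, and write
\[
d_N=\sup_{x\in\R}\bigl|\mu_N(-\infty,x]-\mu(-\infty,x]\bigr| .
\]
The next lemma is all that we need to know about $H$.

\begin{lemma}\label{prob}
There are numbers $\delta_N\to0$ such that
$\mathbb P[d_N>\delta_N]\le e^{-2\sqrt N}$.
\end{lemma}

\begin{proof}
The semicircle law, \cite[Theorem 2.9]{BS}, says that $\mu_N\to\mu$
weakly, almost surely, provided that the entries $X_{jk}$, $j\le k$, of
$\sqrt NH$ are independent and centred with variance $\sigma^2$, and that
$N^{-2}\sum_{j,k}\E[|X_{jk}|^2;|X_{jk}|\ge\epsilon\sqrt N]\to0$ for every
$\epsilon>0$. These conditions follow from (\ref{hyp}). Since $\mu$ has
no atoms, $d_N\to0$ almost surely, and so $\E d_N\to0$.

McDiarmid's inequality, \cite{McD}, says that a function of $N$
independent variables, which changes by at most $1/N$ when one variable
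is altered, exceeds its mean by more than $\delta$ with probability at
most $e^{-2N\delta^2}$. Regard $d_N$ as a function of the $N$ independent
vectors $(H_{jk})_{j\le k}$, $1\le k\le N$. Altering the $k$-th vector
does not affect the minor obtained by deleting row and column $k$. If
this minor has $n$ eigenvalues in $(-\infty,x]$, then by interlacing $H$
has $n$ or $n+1$. Thus $d_N$ changes by at most $1/N$, and we can take
$\delta_N=\E d_N+N^{-1/4}$.
\end{proof}

For $\im z>0$ let $G_N(z)=\int(z-y)^{-1}d\mu_N(y)$, and define $G$ in the
same way from $\mu$. Then
\begin{equation}\label{logder}
\frac{\Phi'(z)}{\Phi(z)}=\frac{z-u+\kappa G_N(z)}h .
\end{equation}
We will take $\zeta$ to be a zero of this function, with $u_N$ in place
of $u$. The following lemma is the place where $\kappa$ has to be small.

\begin{lemma}\label{crit}
Let $u_N\to u$. There are numbers $\epsilon_N\to0$ such that, for all
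large $N$ and all $y$ with $d_N\le\delta_N$, there is a point
$\zeta=\alpha+i\eta$ with $\eta>0$, $|\eta-\pi\kappa\rho(u)|\le\epsilon_N$
and
\begin{equation}\label{cond}
\zeta+\kappa G_N(\zeta)=u_N,\qquad
\kappa|G_N'(z)|\le\frac12\quad\text{whenever }\im z=\eta .
\end{equation}
\end{lemma}

\begin{proof}
Recall that $G(z)$ is the unique root of $\sigma^2G^2-zG+1=0$ with
negative imaginary part. Let $\omega$ be the root of
$(\sigma^2+\kappa)\omega^2-u\omega+1=0$ with $\im\omega=-\pi\rho(u)$, and
put $\zeta_0=u-\kappa\omega$ and $\eta_0=\im\zeta_0=\pi\kappa\rho(u)$.
Then $\sigma^2\omega^2-\zeta_0\omega+1=0$. Hence $\omega=G(\zeta_0)$,
that is, $\zeta_0+\kappa G(\zeta_0)=u$.

Taking imaginary parts in $z=\sigma^2G+1/G$ shows that
$|G|\le1/\sigma\le2$. The quadratic equation also gives
$G'=G/(2\sigma^2G-z)$ and
\[
|2\sigma^2G-z|^2=|z-2\sigma|\,|z+2\sigma|\ge2\sigma\im z\ge\im z .
\]
So, in the half-plane $\Omega=\{\im z\ge\eta_0/2\}$,
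\[
\kappa|G'(z)|\le\frac{2\kappa}{\sqrt{\im z}}
\le\sqrt{\frac{8\kappa}{\pi\rho(u)}}\le\frac14 .
\]
Integration by parts gives $|G_N-G|\le\pi d_N/\im z$ and
$|G_N'-G'|\le4d_N/(\im z)^2$. Therefore $\kappa|G_N'|\le\frac12$ in
$\Omega$ when $N$ is large and $d_N\le\delta_N$.

The map $T(z)=u_N-\kappa G_N(z)$ is thus $\frac12$-Lipschitz in $\Omega$,
and
\[
|T(\zeta_0)-\zeta_0|\le|u_N-u|+\pi\kappa\delta_N/\eta_0=:\epsilon_N/2 .
\]
For large $N$ the disc $|z-\zeta_0|\le\epsilon_N$ lies in $\Omega$, and
$T$ is a contraction of this disc into itself. Its fixed point $\zeta$
has the required properties.
\end{proof}

We can now bound the double integral in (\ref{exact}).

\begin{lemma}\label{main}
Let $N\ge2$, suppose that (\ref{cond}) holds, and define $\Phi$ and
$\mathcal K$ using this $\zeta$ and with $u_N$ in place of $u$. Then, for
$|s|,|s'|\le L$,
\[
\left|\mathcal K(s,s')-\frac{\sin\eta(s-s')}{\pi(s-s')}\right|
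\le CN^{-1/4},
\]
where $C$ depends only on $\kappa$ and $L$.
\end{lemma}

\begin{proof}
Consider first the horizontal lines. By (\ref{logder}) and (\ref{cond}),
the function $\theta(\xi)=\log|\Phi(\zeta+\xi)|$, $\xi\in\R$, satisfies
$\theta'(0)=0$ and
$\theta''(\xi)=(1+\kappa\re G_N'(\zeta+\xi))/h\ge1/(2h)$. Since
$|\Phi(\bar z)|=|\Phi(z)|$, we get
\begin{equation}\label{hor}
|\Phi(\alpha+\xi\pm i\eta)|\ge|\Phi(\zeta)|\,e^{N\xi^2/4\kappa},
\qquad\xi\in\R .
\end{equation}

Next consider the vertical line. The imaginary part of the equation in
(\ref{cond}) reads
\[
\frac1N\sum_{j=1}^N\frac\kappa{|\zeta-y_j|^2}=1 ,
\]
and in particular $\eta^2\le\kappa$. For $v\in\R$ put
$q=(v^2-\eta^2)/\kappa$, so that $q\ge-1$. The inequality between
arithmetic and geometric means gives
\[
\left|\frac{\Phi(\alpha+iv)}{\Phi(\zeta)}\right|^2
=e^{-Nq}\prod_{j=1}^N\Bigl(1+\frac{\kappa q}{|\zeta-y_j|^2}\Bigr)
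\le\bigl((1+q)e^{-q}\bigr)^N .
\]
As $(1+q)e^{-q}\le1$ and $N\ge2$, it follows that
\begin{equation}\label{ver}
\frac{|\Phi(\alpha+iv)|}{|\Phi(\zeta)|}\le(1+q)e^{-q}
\le\Bigl(1+\frac{v^2}\kappa\Bigr)e^{1-v^2/\kappa}=:B(v).
\end{equation}

For $z=\alpha+\xi\pm i\eta$ and $w=\alpha+iv$ we have
$|e^{s(z-\alpha)-s'(w-\alpha)}|\le e^{L|\xi|}$ and
$|w-z|^2\ge|\xi|\,|v\mp\eta|$. By (\ref{hor}) and (\ref{ver}), the last
term in (\ref{exact}) is at most
\[
\frac1{4\pi^2}\int_\R\frac{e^{L|\xi|-N\xi^2/4\kappa}}{|\xi|^{1/2}}\,d\xi\,
\sum_\pm\int_\R\frac{B(v)}{|v\mp\eta|^{1/2}}\,dv
\]
in absolute value. The first integral is $O(N^{-1/4})$, by the
substitution $\xi\to\xi/\sqrt N$. Each of the other two is at most
$4\sup B+\int B$.
\end{proof}

\section{Proof of the theorems}

In this section we abbreviate $\rho(u)$ to $\rho$.

\begin{proof}[Proof of Theorem \ref{thmcorr}]
Put
\[
r_N(\tau;y)=(N\rho)^{-m}
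R_m\Bigl(u_N+\frac{\tau_1}{N\rho},\dots,u_N+\frac{\tau_m}{N\rho};y\Bigr).
\]
Conditioning on $H$ in (\ref{decomp}) shows that the rescaled correlation
function in (\ref{L1}) is $\E\,r_N(\tau;y)$.

Suppose that $N$ is large and $d_N\le\delta_N$, and take $\zeta$ from
Lemma~\ref{crit}. Since $\tau/(N\rho)=h\tau/(\kappa\rho)$,
Proposition~\ref{kernel} and (\ref{calK}) give
\[
r_N(\tau;y)=\det\left(\frac1{\kappa\rho}\,
\mathcal K\Bigl(\frac{\tau_k}{\kappa\rho},\frac{\tau_l}{\kappa\rho}\Bigr)
\right)_{k,l=1}^m .
\]
By Lemma~\ref{main} and the bound $|\eta-\pi\kappa\rho|\le\epsilon_N$,
each entry differs from the corresponding entry in (\ref{sine}) by
$O(N^{-1/4}+\epsilon_N)$. This holds uniformly in $\tau\in[-L,L]^m$ and
in such $y$, and hence $r_N(\tau;y)-D_m(\tau)$ obeys the same bound.

For the remaining $y$ we use only that $r_N\ge0$ and
$\int r_N\,d^m\tau\le N^m$, by (\ref{corr}). Lemma~\ref{prob} then shows
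that the integral in (\ref{L1}) is
\[
O\bigl(N^{-1/4}+\epsilon_N+N^me^{-2\sqrt N}\bigr),
\]
which tends to zero. Finally, the expectation in (\ref{weak}) is the
integral of $f$ against the rescaled correlation function with $u_N=u$,
so (\ref{weak}) follows from (\ref{L1}).
\end{proof}

Since (\ref{L1}) holds for every $m$ under the same hypothesis, the
spacing distribution requires no further estimate of the kernel.

\begin{proof}[Proof of Theorem \ref{thmspac}]
Let $\lambda_j=N\rho(x_j-u)$ be the rescaled eigenvalues and
$\mathcal R_m$ their correlation functions. For each $m$,
\begin{equation}\label{unif}
\sup_{|c|\le t_N}\int_{[c,c+1+s]^m}|\mathcal R_m-D_m|\,d^m\tau\to0 .
\end{equation}
To see this, choose $c=c_N$ coming within $1/N$ of the supremum, apply
(\ref{L1}) with $u_N=u+c_N/(N\rho)\to u$, and use that $D_m$ is
invariant under a common translation of its arguments.

Let $n_j$ be the number of rescaled eigenvalues in
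$(\lambda_j,\lambda_j+s]$. Almost surely,
$2t_NS_N(s)=\sum_{|\lambda_j|\le t_N}1_{\{n_j\ge1\}}$. For $k\ge1$ put
\begin{align*}
b_k^{(N)}&=\frac1{2t_N}\,\E\sum_{|\lambda_j|\le t_N}\binom{n_j}k\\
&=\frac1{2t_N\,k!}\int_{-t_N}^{t_N}d\tau_0
\int_{[\tau_0,\tau_0+s]^k}\mathcal R_{k+1}(\tau_0,\tau)\,d^k\tau .
\end{align*}
The domain of integration is covered by at most $2t_N+1$ cubes of the
kind in (\ref{unif}). Therefore
\[
\lim_{N\to\infty}b_k^{(N)}=b_k(s):=
\frac1{k!}\int_{[0,s]^k}D_{k+1}(0,\tau)\,d^k\tau .
\]
The matrix in (\ref{sine}) is positive semidefinite with unit diagonal,
so $0\le D_m\le1$ and $0\le b_k(s)\le s^k/k!$. Bonferroni's inequality
\[
\Bigl|1_{\{n\ge1\}}-\sum_{k=1}^r(-1)^{k-1}\binom nk\Bigr|\le\binom n{r+1}
\]
gives $|\E S_N(s)-\sum_{k=1}^r(-1)^{k-1}b_k^{(N)}|\le b_{r+1}^{(N)}$.
Letting first $N\to\infty$ and then $r\to\infty$, we obtain
\begin{equation}\label{lim}
\lim_{N\to\infty}\E S_N(s)=\sum_{k=1}^\infty(-1)^{k-1}b_k(s).
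\end{equation}

It remains to identify this sum. Write the $m$-th integral in
(\ref{fred}) as $s^m\int_{[0,1]^m}D_m(s\tau)\,d^m\tau$. By Hadamard's
inequality the series converges locally uniformly for complex $s$, so $F$
is entire and may be differentiated termwise. The symmetry of $D_m$ and
the reflection $\tau_l\to s-\tau_l$ give
\[
\frac d{ds}\int_{[0,s]^m}D_m(\tau)\,d^m\tau
=m\int_{[0,s]^{m-1}}D_m(0,\tau)\,d^{m-1}\tau .
\]
Hence $F'(s)=-1+\sum_{k\ge1}(-1)^{k-1}b_k(s)$, and the right side of
(\ref{lim}) equals $F'(s)-F'(0)=\int_0^sp(r)\,dr$.
\end{proof}

\end{document}
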